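\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\inv}{{\rm inv}}
\newcommand{\finv}{{\rm finv}}
\newcommand{\id}{{\rm id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Flag Weak Order on $G(r,p,n)$]{Flag Weak Order on the Groups $G(r,p,n)$:\\ Lattice Structure, Diameter and Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flag weak order is extended from wreath products to all the complex
reflection groups $G(r,p,n)$, and the diameter of its graph of maximal chains
is determined. This solves a problem of Adin, Brenti and Roichman. For wreath
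products the order is shown to be strongly Sperner.
\end{abstract}

\maketitle

\section{Introduction}

The weak order on a finite Coxeter group is a self-dual lattice whose rank
generating function is $\prod_j[d_j]_q$, where the $d_j$ are the degrees of the
group. Its open intervals are homotopy spheres or contractible, and its maximal
chains are connected by braid moves (the Tits property). Adin, Brenti and
Roichman~\cite{ABR} found an order with the corresponding properties on the
wreath product $G(r,n)=\ZZ_r\wr S_n$, the \emph{flag weak order}. They asked for
such an order on other complex reflection groups, and for the diameter of the
graph $\Gamma_n$ of maximal chains of the flag weak order on $B_n=G(2,n)$
\cite[Problem 8.1]{ABR}. They also suggested computing the order dimension and
the width. Viard~\cite{Viard} later recovered the lattice property and the
M\"obius function from a general construction on digraphs, but we know of no
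answers to these questions.

In this paper the theorem of~\cite{ABR} is strengthened in three ways. First, it
is extended to the whole infinite family $G(r,p,n)$. An explicit generating set
and statistic define on this group a self-dual lattice with rank generating
function $\prod_j[d_j]_q$, with the homotopy types above and with a Tits
property. For $p=1$ it is the flag weak order. The lattice is moreover congruence
uniform, and has order dimension $n$ when $r\ge2$.

Second, the Tits property is given its optimal quantitative form: the graph of
maximal chains has diameter exactly
\[
\sum_{1\le j<k\le n}(d_j-1)(d_k-1)-r\binom{n-1}{3}-\frac rp\binom{n-1}{2}
\]
(Theorem~\ref{t.diam}). In particular, $\Gamma_n$ has diameter
$\binom{n^2-n+1}{2}$. The case $r=1$ is due to Reiner and Roichman~\cite{RR}.

Third, the flag weak order on $G(r,n)$ is strongly Sperner, so that its width is
the middle coefficient of $\prod_j[rj]_q$ (Theorem~\ref{t.sperner}). The case
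$r=1$ is a theorem of Gaetz and Gao~\cite{GG}, from which we deduce the general
case by a degeneration of linear operators.

\medskip

Section 2 fixes notation and quotes the known results that are used. The
generators are introduced in Section 3 and the order in Section 4. Section 5
treats its structure; apart from congruence uniformity, the arguments there are
adapted from~\cite[Section 5]{ABR}. The diameter is found in Section 6, and the
order dimension and width in Section 7. Section 8 discusses what remains open,
notably the exceptional groups.

\section{Preliminaries}\label{s.prelim}

Let $[n]:=\{1,\dots,n\}$ and $[k]_q:=1+q+\dots+q^{k-1}$. A permutation
$\pi\in S_n$ is written as the word $\pi(1)\cdots\pi(n)$. For a letter $j\in[n]$ let
\[
I_j(\pi):=\{i<j\,:\,j\text{ precedes }i\text{ in }\pi\},
\]
and let $\inv(\pi):=\sum_j\#I_j(\pi)$. The map $\pi\mapsto(\#I_j(\pi))_j$ is a
bijection from $S_n$ onto $\prod_j\{0,\dots,j-1\}$. The right weak order on $S_n$ is
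given by
\[
\pi\le\sigma\iff I_j(\pi)\subseteq I_j(\sigma)\text{ for all }j.
\]
It is a lattice, in which $\pi$ is covered by the elements $\pi s_i$ with
$\pi(i)<\pi(i+1)$; here $s_i=(i,i+1)$. The join of a set $\{\pi s_i:i\in K\}$ of
such covers is obtained from $\pi$ by reversing the factor in positions
$a,\dots,b+1$, for each maximal run $a,\dots,b$ of consecutive integers in $K$.
See~\cite[Sections 3.1--3.2]{BB}.

\medskip

An element $w\in G(r,n)$ is a permutation $|w|\in S_n$ together with a color
$\gamma_j(w)\in\{0,\dots,r-1\}$ for each \emph{letter} $j$. We write
$I_j(w):=I_j(|w|)$. Right multiplication by $s_i$ interchanges the letters in
positions $i$ and $i+1$, each letter keeping its color. Right multiplication by
the diagonal generator $b_i$ adds $1$, modulo $r$, to the color of the letter in
position $i$. Put $a_i:=s_ib_i$. The flag inversion number of Foata and
Han~\cite{FH} is
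\[
\finv(w):=r\cdot\inv(|w|)+\sum_j\gamma_j(w).
\]
The flag weak order of~\cite{ABR} is generated by the relations $w\prec ws$,
where $s$ is one of the $a_i$ or $b_i$ and $\finv(w)<\finv(ws)$.

Throughout, $n\ge2$, $p$ divides $r$, and $m:=r/p$. The group $G(r,p,n)$ consists
of those $w\in G(r,n)$ for which $p$ divides $\sum_j\gamma_j(w)$. Its degrees are
\[
d_j=jr_j,\qquad\text{where}\quad r_1=\dots=r_{n-1}:=r,\quad r_n:=m.
\]

\medskip

To \emph{double} an interval $C$ of a poset $L$, replace $C$ by
$C\times\{0,1\}$. Two elements of $C\times\{0,1\}$ are compared in the product
order, and all other pairs are compared through their images in $L$. A finite
lattice is \emph{congruence uniform} if and only if it arises from a point by
doubling intervals, and it is then semidistributive (Day~\cite{Day}). The weak
order on $S_n$ is congruence uniform (Caspard~\cite{Caspard}).

The crosscut theorem~\cite[Theorem 10.8]{Bj} says that the proper part of a
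finite lattice is homotopy equivalent to the complex of those sets of atoms whose
join is not the top element.

A ranked poset is \emph{strongly Sperner} if, for each $k$, no union of $k$
antichains is larger than the union of the $k$ largest ranks. It is \emph{Peck}
if it is also rank-symmetric and unimodal. Let $H=H_0\oplus\dots\oplus H_\nu$ be a
finite-dimensional graded complex vector space. An operator $U$ of degree $1$ on
$H$ is \emph{Lefschetz} if $U^{\nu-2i}:H_i\to H_{\nu-i}$ is bijective for all
$i\le\nu/2$. Equivalently, $H$ has a homogeneous basis made of Jordan chains of
$U$, each running from some degree $i$ to degree $\nu-i$. We need three facts.
\begin{itemize}
\item[(L1)] A ranked poset $P$ is Peck if and only if $\CC P$ has a Lefschetz
operator which sends each element to a linear combination of the elements
covering it~\cite[Lemma 1.1]{Stanley}.
\item[(L2)] If $U$ and $U'$ are Lefschetz then so is $U\otimes1+1\otimes U'$ (the
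Clebsch--Gordan rule; see~\cite{PSS}).
\item[(L3)] The weak order on $S_n$ is Peck~\cite{GG}.
\end{itemize}

\section{Generators and Coordinates}

For $p\ge2$ none of the $a_i$ and $b_i$ lies in $G(r,p,n)$. We replace $a_i$ by
$s_i$, and compensate by shifting the color of each letter by its number of
inversions. The color of the letter $n$ is determined modulo $p$ by the other
colors, so it contributes a coordinate with only $m$ values.

\begin{defn}\label{d.gen}
Define a subset $S_{r,p,n}\subseteq G(r,p,n)$, and \emph{coordinates}
$c_j(w)\in\{0,\dots,r_j-1\}$ for $w\in G(r,p,n)$, as follows.
\begin{itemize}
\item[(i)] If $p=1$, let $S_{r,1,n}$ consist of the $a_i$ and the $b_i$, and let
$c_j:=\gamma_j$.
\item[(ii)] If $p\ge2$ and $(r,p)\ne(4,2)$, let
\[
S_{r,p,n}:=\{s_i:i<n\}\cup\{b_ib_k^{-1}:i\ne k\}\cup\{b_i^{-p}:i\le n\}.
\]
Put $\chi(w):=-\frac1p\sum_j\gamma_j(w)$, and
\begin{equation}\label{e.coord}
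\begin{aligned}
c_j(w)&:=\big(\gamma_j(w)+\#I_j(w)\big)\bmod r\qquad(j<n),\\
c_n(w)&:=\big(\chi(w)+\#I_n(w)\big)\bmod m.
\end{aligned}
\end{equation}
\item[(iii)] If $(r,p)=(4,2)$, add the elements $b_ib_k$ $(i\ne k)$ to the set in
(ii), and use~(\ref{e.coord}) with $\chi(w):=\lfloor\gamma_n(w)/2\rfloor$.
\end{itemize}
The identity element is omitted from $S_{r,p,n}$ whenever it occurs.
\end{defn}

In cases (ii) and (iii), once $\gamma_1,\dots,\gamma_{n-1}$ are fixed there are
$m$ admissible values of $\gamma_n$, and $\chi$ takes each residue modulo $m$ once
on them. Hence, in all cases, $w\mapsto(|w|;c_1(w),\dots,c_n(w))$ is a bijection
\[
G(r,p,n)\longrightarrow S_n\times\prod_{j=1}^n\{0,\dots,r_j-1\}.
\]
We identify the two sets. Let
\[
x_j(w):=r_j\cdot\#I_j(w)+c_j(w),\qquad \ell(w):=x_1(w)+\dots+x_n(w).
\]
Then $\ell(\id)=0$, and $\ell=\finv$ for $p=1$. The map $w\mapsto(x_j(w))_j$ is a
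bijection onto $\prod_j\{0,\dots,d_j-1\}$, so that
\begin{equation}\label{e.gf}
\sum_{w\in G(r,p,n)}q^{\ell(w)}=\prod_{j=1}^n[d_j]_q.
\end{equation}

\section{Flag Weak Order on $G(r,p,n)$}

The order is defined by the same rule as the weak order of a Coxeter group.

\begin{defn}\label{d.order}
For $w\in G(r,p,n)$ and $s\in S_{r,p,n}$ write $w\lessdot ws$ if
$\ell(ws)=\ell(w)+1$. The \emph{flag weak order} $\preceq$ on $G(r,p,n)$ is the
partial order generated by these relations.
\end{defn}

Clearly $\lessdot$ is the covering relation of $\preceq$. To describe it, define
the \emph{$j$-step} $u\to u^j$ for a letter $j$:
\begin{itemize}
\item if $c_j(u)<r_j-1$, increase $c_j$ by $1$ (a \emph{color step});
\item if $c_j(u)=r_j-1$ and $j$ has a smaller left neighbor $i$ in $|u|$,
interchange $i$ and $j$ and reset $c_j$ to $0$ (a \emph{jump} of $j$ over $i$).
\end{itemize}
The other coordinates are unchanged. If neither case applies, the $j$-step is not
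\emph{available} at $u$. A $j$-step increases $x_j$ by $1$ and fixes $x_k$ for
$k\ne j$.

\begin{proposition}\label{t.cover}
For $u,v\in G(r,p,n)$, we have $u\lessdot v$ if and only if $v=u^j$ for some $j$.
\end{proposition}

\begin{proof}
Let $p=1$. Adding $1$ to a color changes it by $1-r$ if it equals $r-1$, and by
$1$ otherwise. Interchanging adjacent letters changes $r\cdot\inv$ by $\pm r$. So
$b_i$ increases $\ell$ by $1$ exactly when it performs a color step, and $a_i$
exactly when it performs a jump. Every step arises in this way.

Let $p\ge2$. If $|u|(i)<|u|(i+1)=j$, then multiplication by $s_i$ adds $1$ to
$\#I_j$, adds $1$ modulo $r_j$ to $c_j$, and fixes the other coordinates. Thus it
is a jump if $c_j(u)=r_j-1$, and it increases $\ell$ by $r_j+1$ otherwise. If
$|u|(i)>|u|(i+1)$ then, since $s_i^2=\id$, it decreases $\ell$. Hence the
relations $u\lessdot us_i$ are precisely the jumps.

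The remaining generators fix $|u|$. Suppose that $(r,p)\ne(4,2)$, and let the
letters $j<n$ and $n$ be in positions $i$ and $k$. A color step of $j$ is then
multiplication by $b_ib_k^{-1}$, and a color step of $n$ is multiplication by
$b_k^{-p}$. Conversely, a generator which changes a single coordinate and
increases $\ell$ by $1$ performs a color step. More than one coordinate can change
only in the following two situations.
\begin{itemize}
\item[(A)] The generator is $b_ib_k^{-1}$ and neither position holds $n$. One
coordinate changes by $1$ or $1-r$, and another by $r-1$ or $-1$.
\item[(B)] The generator is $b_i^{-p}$, $m\ge2$, and position $i$ holds a letter
$j<n$. Then $c_n$ changes by $1$ or $1-m$, and $c_j$ by $r-p$ or $-p$.
\end{itemize}
In (A) the change in $\ell$ is a multiple of $r\ge2$. In (B) it is one of
\[
r-p+1,\qquad(p-1)(m-1),\qquad1-p,\qquad1-m-p.
\]
None of these equals $1$, because $p,m\ge2$ and $(p,m)\ne(2,2)$.

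Finally let $(r,p)=(4,2)$. If $j<n$ and $n$ are in positions $i$ and $k$, a color
step of $j$ is multiplication by $b_ib_k$ or by $b_ib_k^{-1}$, according as
$\gamma_n$ is even or odd. A color step of $n$ is multiplication by $b_k^{-2}$.
Conversely, each $b_i^{-2}$ changes a single coordinate. Each $b_ib_k^{\pm1}$
changes either a single coordinate, or two coordinates by odd amounts. In the
latter case the change in $\ell$ is even.
\end{proof}

\begin{proposition}\label{t.criterion}
For $u,v\in G(r,p,n)$, we have $u\preceq v$ if and only if, for every $j$,
\begin{equation}\label{e.crit}
I_j(u)\subsetneq I_j(v),\qquad\text{or}\qquad I_j(u)=I_j(v)\ \text{ and }\ c_j(u)\le c_j(v).
\end{equation}
\end{proposition}

\begin{proof}
Condition~(\ref{e.crit}) is transitive and holds for steps, so it is necessary.
Suppose that it holds for all $j$ and that $u\ne v$. Then $\ell(u)<\ell(v)$, and by
induction it suffices to find an available step for which $(u^j,v)$ again
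satisfies the condition. If $|u|=|v|$, take any $j$ with $c_j(u)<c_j(v)$.
Otherwise choose a cover $|u|s_i\le|v|$ of $|u|$ in $S_n$, and let $j:=|u|(i+1)$.
The $j$-step is available. If it is a color step, the inclusion
$I_j(u)\subsetneq I_j(v)$ is unaffected. If it is a jump, then
$I_j(u^j)\subseteq I_j(v)$ and $c_j(u^j)=0$.
\end{proof}

Let $w^*$ be obtained from $w$ by reversing the word $|w|$ and replacing each
$c_j$ by $r_j-1-c_j$.

\begin{proposition}\label{t.basic}
The set $S_{r,p,n}$ generates $G(r,p,n)$. The poset $(G(r,p,n),\preceq)$
\begin{itemize}
\item[(i)] has least element $\id$ and greatest element $\id^*$;
\item[(ii)] is ranked by $\ell$, with the symmetric and unimodal rank generating
function $\prod_j[d_j]_q$;
\item[(iii)] is self-dual, by $w\mapsto w^*$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $I_j(w^*)=[j-1]\setminus I_j(w)$, parts (i) and (iii) follow from
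Proposition~\ref{t.criterion}. By (i), every element is a product of elements of
$S_{r,p,n}$. Part (ii) follows from Definition~\ref{d.order} and~(\ref{e.gf}).
\end{proof}

In~\cite{ABR} the order is generated by \emph{all} multiplications which increase
the statistic, by any amount. There is such a description here too.

\begin{corollary}\label{t.height}
Let $(r,p)\ne(4,2)$ and $h:=x_1+\dots+x_{n-1}+px_n$. Then $\preceq$ is generated
by the relations $w\prec ws$ with $s\in S_{r,p,n}$ and $h(w)<h(ws)$. If $p=1$ or
$p=r$, one may use $\ell$ in place of $h$. In particular, for $p=1$ the order is
that of~\cite{ABR}.
\end{corollary}

\begin{proof}
Every step increases $h$, so we need only show that $h(w)<h(ws)$ implies
$w\prec ws$. This is clear when $w$ and $ws$ are comparable. By
Proposition~\ref{t.criterion} they are comparable, except possibly in situations
(A) and (B) above, or when $p=1$, $s=a_i$ and $|w|(i)>|w|(i+1)$. In the last case
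$h$ changes by at most $1-r\le0$. In (A) and (B) the two coordinates contribute
$a$ or $a-r$, and $r-a$ or $-a$, to the change in $h$, where $a=1$ and $a=p$
respectively. The sum is positive only if both coordinates increase, and then
$w\prec ws$. For $p=1$ we have $h=\ell$. For $p=r$ situation (B) does not occur,
and the same proof applies to $\ell$.
\end{proof}

\section{Properties of the Order}

\subsection{Lattice Structure}

\begin{thm}\label{t.lattice}
The poset $(G(r,p,n),\preceq)$ is a congruence uniform lattice. The join $z$ of a
nonempty subset $B$ is given by
\begin{equation}\label{e.join}
|z|=\bigvee_{u\in B}|u|,\qquad
c_j(z)=\max\{c_j(u)\,:\,u\in B,\ I_j(u)=I_j(z)\},
\end{equation}
where $\max\emptyset:=0$.
\end{thm}

\begin{proof}
By Proposition~\ref{t.criterion}, the element $z$ defined by~(\ref{e.join}) is an
upper bound of $B$. Let $v$ be any upper bound. Then $|z|\le|v|$. If
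$I_j(z)=I_j(v)$, then $c_j(u)\le c_j(v)$ for every $u$ occurring in the maximum, so
$c_j(z)\le c_j(v)$. Thus $z\preceq v$. Meets exist by self-duality.

Let $\kappa=(\kappa_{j,I})$ be a family of positive integers, indexed by
$j\in[n]$ and $I\subseteq[j-1]$. Let $L_\kappa$ be the set of all
$(\pi;c_1,\dots,c_n)$ with $0\le c_j<\kappa_{j,I_j(\pi)}$, ordered
by~(\ref{e.crit}). This is the weak order on $S_n$ if all $\kappa_{j,I}=1$, and
it is our poset if all $\kappa_{j,I}=r_j$. It is immediate from~(\ref{e.crit}) that
increasing a single $\kappa_{j,I}$ by $1$ doubles the subset
\[
C:=\{(\pi;c)\in L_\kappa\,:\,I_j(\pi)=I,\ c_j=\kappa_{j,I}-1\}.
\]
It remains to see that $C$ is an interval. Put $I':=[j-1]\setminus I$. The
permutations with $I_j(\pi)=I$ form the interval $[\alpha,\beta]$ of $S_n$, where
\[
\alpha=I'_{\uparrow},\,j,\,I_{\uparrow},\,j+1,\dots,n,\qquad
\beta=n,\dots,j+1,\,I'_{\downarrow},\,j,\,I_{\downarrow},
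\]
and the arrows indicate increasing or decreasing order. Hence $C$ is the interval
from $(\alpha;c^-)$ to $(\beta;c^+)$, where $c^-_j=c^+_j=\kappa_{j,I}-1$ and the
other coordinates are minimal in $c^-$ and maximal in $c^+$.
\end{proof}

\subsection{Homotopy Type and M\"obius Function}

If the steps of all the letters in a set $J$ are available at $u$, let $u^J$ be
the join of $\{u\}\cup\{u^j:j\in J\}$.

\begin{lemma}\label{t.atoms}
We have $x_j(u^J)>x_j(u)$ if and only if $j\in J$. Consequently,
$u^J\preceq u^{J'}$ if and only if $J\subseteq J'$.
\end{lemma}

\begin{proof}
If $j\in J$ then $x_j(u^J)\ge x_j(u^j)>x_j(u)$. The word $|u^J|$ is obtained from
$|u|$ by reversing certain increasing factors, in each of which every letter but
the first belongs to $J$. So for $j\notin J$ we have $I_j(u^J)=I_j(u)$, and then
$c_j(u^J)=c_j(u)$ by~(\ref{e.join}).
\end{proof}

\begin{proposition}\label{t.homotopy}
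Let $u\prec v$ with $\ell(v)-\ell(u)\ge2$. If $v$ is the join of $k$ elements
covering $u$, then the open interval $(u,v)$ is homotopy equivalent to
${\bf S}^{k-2}$ and $\mu(u,v)=(-1)^k$. If $v$ is not a join of elements covering
$u$, then $(u,v)$ is contractible and $\mu(u,v)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{t.atoms}, no proper subset of the atoms of $[u,v]$ has join $v$. The
complex in the crosscut theorem is therefore the boundary of a simplex on $k$
vertices in the first case, and a full simplex in the second. Its reduced Euler
characteristic is $\mu(u,v)$.
\end{proof}

\subsection{Tits Property}

A saturated chain with a given bottom element is determined by its \emph{word},
which lists the letters making its successive steps. In such words, exponents
denote repetition.

\begin{lemma}\label{t.polygon}
Let $j<k$, and let the $j$-step and the $k$-step be available at $u$. The interval
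$[u,u^j\vee u^k]$ has exactly two maximal chains.
\begin{itemize}
\item[(a)] If both steps are jumps and $k$ jumps over $j$, their words are
$jk^{r_k+1}$ and $k^{r_k+1}j$. The $j$-step is then not available at $u^k$.
\item[(b)] Otherwise their words are $jk$ and $kj$.
\end{itemize}
\end{lemma}

\begin{proof}
In (b), either one of the steps is a color step, or they are jumps in disjoint
pairs of positions. So they commute, and the interval is a square.

In (a), $|u|$ has a factor $ijk$ with $i<j<k$. By~(\ref{e.join}), the join is
obtained by reversing this factor and setting $c_j=c_k=0$. Every maximal chain of
the interval thus has one $j$-step and $r_k+1$ steps of $k$: a jump, $r_k-1$ color
steps, and another jump. The letter $j$ can jump over $i$ before all of these or
after all of them. In between it cannot, since its left neighbor is $k$.
\end{proof}

A \emph{move} replaces, inside a saturated chain, one maximal chain of such an
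interval by the other.

\begin{rem}\label{r.moves}
For $G(2,n)$ the moves, written in the generators, are exactly the pseudo-Coxeter
moves (T1)--(T5) of~\cite[Proposition 5.8]{ABR}; see~\cite[Lemma 5.9]{ABR}. In case
(ii) of Definition~\ref{d.gen}, every move has one of the forms
\[
tt'\leftrightarrow t't,\qquad ts_i\leftrightarrow s_i\tilde t,\qquad
s_is_l\leftrightarrow s_ls_i,\qquad
s_is_{i+1}t^{r_k-1}s_i\leftrightarrow s_{i+1}t^{r_k-1}s_is_{i+1},
\]
where $t$, $t'$ and $\tilde t=s_its_i$ are diagonal generators.
\end{rem}

\begin{proposition}[Tits property]\label{t.tits}
Any two maximal chains of an interval $[u,v]$ in $G(r,p,n)$ are related by a
sequence of moves.
\end{proposition}

\begin{proof}
By induction on $\ell(v)-\ell(u)$, chains with the same first step are related. If
two chains begin with steps $j\ne k$, then $u^j\vee u^k\preceq v$. Extend the two
chains of Lemma~\ref{t.polygon} by a common saturated chain up to $v$. The results
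begin with $j$ and with $k$, and differ by one move.
\end{proof}

\section{Diameter}

Let $\Gamma(r,p,n)$ be the graph on the maximal chains of $(G(r,p,n),\preceq)$ in
which two chains are adjacent if they differ by a move. By Remark~\ref{r.moves},
$\Gamma(2,1,n)$ is the graph $\Gamma_n$ of~\cite[Problem 8.1]{ABR}.

\begin{thm}\label{t.diam}
The diameter of $\Gamma(r,p,n)$ is
\[
D:=\sum_{1\le j<k\le n}(d_j-1)(d_k-1)-r\binom{n-1}{3}-\frac rp\binom{n-1}{2}.
\]
\end{thm}

As in the proof of Reiner and Roichman~\cite{RR} for supersolvable arrangements,
we find two opposite chains from which all distances can be computed. Their count
of separating flats is replaced by the following statistic. For a $j$-step starting
at $u$ and a letter $l>j$, define the \emph{$l$-weight} of the step to be
\[
\begin{cases}
x_l(u)-r_l,&\text{if the step is a jump and $l$ precedes $j$ in $|u|$;}\\
x_l(u),&\text{otherwise.}
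\end{cases}
\]
For a maximal chain $C$, let $\rho(C)$ be the sum of all the weights of all its
steps. In the notation of Lemma~\ref{t.polygon}, call a move \emph{raising} if it
replaces the chain beginning with $j$ by the chain beginning with $k$, and call its
inverse \emph{lowering}.

\begin{lemma}\label{t.rho}
A raising move increases $\rho$ by exactly $1$.
\end{lemma}

\begin{proof}
The two chains of Lemma~\ref{t.polygon} contain the same number of jumps, and the
same number of color steps, of each of $j$ and $k$. For $l\notin\{j,k\}$, both
$x_l$ and $I_l$ are constant on the interval. Hence the two chains have the same
total $l$-weight. The only remaining term is the $k$-weight of the unique $j$-step.

In case (b), the value of $x_k$ at this step grows by $1$. If the step is a jump
then $k$ does not jump over $j$, so their relative order is unchanged. In case (a),
$x_k$ grows by $r_k+1$ and $k$ passes from the right of $j$ to its left. In both
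cases the weight grows by $1$.
\end{proof}

\begin{lemma}\label{t.sort}
A maximal chain admits a lowering move unless its word is weakly increasing, and a
raising move unless its word is weakly decreasing.
\end{lemma}

\begin{proof}
Suppose that the word is not weakly increasing. Let $k$ be the largest letter which
is somewhere followed immediately by a smaller one. The letters larger than $k$
then form a suffix of the word. So the word begins with $\alpha k^aj$, where
$a\ge1$, $j<k$, and all the letters of $\alpha$ are smaller than $k$. Let $u_e$ be
the element of the chain reached after $\alpha k^e$.

Suppose that the $j$-step is available at $u_{a-1}$. Since it is also available at
$u_a$, case (b) of Lemma~\ref{t.polygon} applies, and $kj\to jk$ is a lowering move.

Suppose that it is not. Then the $j$-step at $u_a$ is a jump, say over $i<j$, and
the step $u_{a-1}\to u_a$ has made $i$ the left neighbor of $j$. This step must
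therefore be a jump changing a factor $ikj$ into $kij$. Since $x_k(u_0)=0$, the
letter $k$ is to the right of $j$ in $|u_0|$. Only $k$ has moved since then, so it
has made an earlier jump, and the latest such jump was over $j$. Exactly $r_k-1$
color steps lie between the two jumps. Hence $a\ge r_k+1$, and $u_{a-r_k-1}$ has the
factor $ijk$, with the jumps of $j$ and of $k$ both available. Now
$k^{r_k+1}j\to jk^{r_k+1}$ is a lowering move.

The duality $w\mapsto w^*$ sends $j$-steps to $j$-steps, so it reverses the words
of maximal chains. It sends an interval of type (a) or (b) to an interval of the
same type, and thus interchanges raising and lowering moves. This gives the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.diam}]
Each letter $j$ occurs $d_j-1$ times in the word of a maximal chain. By
Lemmas~\ref{t.rho} and~\ref{t.sort}, repeated lowering moves take any maximal chain
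to the chain $C_0$, and repeated raising moves take it to the chain $C_1$, whose
words are respectively
\[
1^{d_1-1}\,2^{d_2-1}\cdots n^{d_n-1}\qquad\text{and}\qquad
n^{d_n-1}\cdots2^{d_2-1}\,1^{d_1-1}.
\]
Let $j<k$. At each $j$-step of $C_0$ we have $x_k=0$, and $k$ does not precede $j$.
So $\rho(C_0)=0$. At each $j$-step of $C_1$ we have $x_k=d_k-1$, and $k$ precedes
$j$. Since $j$ jumps $j-1$ times,
\begin{align*}
\rho(C_1)&=\sum_{j<k}\big((d_j-1)(d_k-1)-(j-1)r_k\big)\\
&=\sum_{j<k}(d_j-1)(d_k-1)-\sum_{k=1}^n r_k\binom{k-1}{2}=D.
\end{align*}
By Lemma~\ref{t.rho}, every chain $C$ is therefore at distance exactly $\rho(C)$
from $C_0$ and exactly $D-\rho(C)$ from $C_1$. In particular, $C_0$ and $C_1$ are at
distance $D$. Any two chains $C,C'$ are joined by a walk of length
$\rho(C)+\rho(C')$ through $C_0$, and by a walk of length $2D-\rho(C)-\rho(C')$
through $C_1$. One of these has length at most $D$.
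\end{proof}

\begin{corollary}
The diameter of $\Gamma_n$ is $\binom{n^2-n+1}{2}$.
\end{corollary}

\begin{proof}
Here $d_j-1=2j-1$, so
\[
D=\frac12\left(n^4-\frac{n(4n^2-1)}{3}\right)-2\binom n3
=\frac{(n^2-n)(n^2-n+1)}{2}.\qedhere
\]
\end{proof}

\section{Order Dimension and Width}

\subsection{Order Dimension}

The order dimension of a poset is the least number of chains into whose product it
embeds. For the weak order on $S_n$ it is $n-1$ (Flath~\cite{Flath}). The binary
encoding below is adapted from Reading's treatment of supersolvable
arrangements~\cite{Reading}.

\begin{proposition}
For $r\ge2$, the order dimension of $(G(r,p,n),\preceq)$ is $n$.
\end{proposition}

\begin{proof}
All $n$ steps are available at $\id$. By Lemma~\ref{t.atoms} the poset contains a
Boolean lattice of rank $n$ as a subposet, which gives the lower bound.

Let $\phi_j(w):=r_j\sum_{i\in I_j(w)}2^i+c_j(w)$. These maps preserve order.
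Suppose that $\phi_j(u)\le\phi_j(v)$ for all $j$. We claim that
$I_j(u)\subseteq I_j(v)$ for all $j$; then~(\ref{e.crit}) holds and $u\preceq v$.
If the claim fails, take $i\in I_j(u)\setminus I_j(v)$ with $j-i$ minimal. Comparing
binary expansions gives $k\in I_j(v)\setminus I_j(u)$ with $i<k<j$. The three
letters appear in the order $k,j,i$ in $|u|$ and in the order $i,j,k$ in $|v|$.
Hence $i\in I_k(u)\setminus I_k(v)$, contrary to minimality.
\end{proof}

\subsection{Sperner Property}

In this subsection $p=1$.

\begin{thm}\label{t.sperner}
For all $r$ and $n$, the flag weak order on $G(r,n)$ is Peck. In particular it is
strongly Sperner, and its width is the middle coefficient of
$\prod_{j=1}^n[rj]_q$.
\end{thm}

By (L3) we may assume that $r\ge2$. If all the jumps reset one and the same
coordinate, a Lefschetz operator would be easy to write down. The following lemma
hands some of the resets over to a new coordinate.

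Let $A$ be the graded space with basis $e_0,\dots,e_{r-1}$, where $\deg e_b=b$, and
let $\omega$ be a primitive $r$-th root of unity. Define operators on $A$ by
$\Omega e_b:=\omega^be_b$ and
\[
Xe_b:=\begin{cases}e_{b+1},&b<r-1;\\0,&b=r-1,\end{cases}
\qquad
X^*e_b:=\begin{cases}0,&b<r-1;\\e_0,&b=r-1.\end{cases}
\]
Let $A'$ be a second copy of $A$, and let $Y,Y^*$ be the copies of $X,X^*$ on it.
An operator on some of the factors of a tensor product is extended by the identity
on the others.

\begin{lemma}\label{t.transfer}
Let $V$ be a finite-dimensional graded complex vector space. Let $R,M,N_1,N_2$ be
operators on $V$ of degrees $1,0,r,r$, with $M$ invertible. If
\[
U:=R+MX+(N_1+N_2)X^*
\]
is Lefschetz on $V\otimes A$ then, for all large real $\lambda$,
\[
U_\lambda:=(R+MX+N_1X^*)+(1+\lambda M\Omega)Y+\lambda^{1-r}\Omega N_2Y^*
\]
is Lefschetz on $V\otimes A\otimes A'$.
\end{lemma}

\begin{proof}
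By (L2), $U+Y$ is Lefschetz. The Lefschetz property is open, and invariant under
degree-preserving conjugation. It therefore suffices to show that suitable
conjugates of $U_\lambda$ converge to a conjugate of $U+Y$ as $\lambda\to\infty$.

Put $E:=V\otimes A'$. Both operators act on $E\otimes A$ by formulas of the form
\[
T(y\otimes e_b)=R_by\otimes e_b+
\begin{cases}My\otimes e_{b+1},&b<r-1;\\Ny\otimes e_0,&b=r-1,\end{cases}
\]
where $R_b$ and $N$ are operators on $E$. For $U+Y$ we have $R_b=R+Y$ and
$N=N_1+N_2$. For $U_\lambda$ we have
\[
R_b=R+Y+\omega^b\big(\lambda MY+\lambda^{1-r}N_2Y^*\big),\qquad N=N_1.
\]

We first bring such an operator $T$ to companion form. Let $t$ be a variable of
degree $1$, and define a degree-preserving linear map
\[
\psi:E[t]\to E\otimes A,\qquad\psi(t^ky):=T^k(y\otimes e_0).
\]
For $0\le b\le r$ let
\[
P_b:=(t-R_0)M^{-1}(t-R_1)M^{-1}\cdots(t-R_{b-1})M^{-1}.
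\]
If $\psi(P_by)=y\otimes e_b$ for all $y\in E$, then
\[
\psi(P_{b+1}y)=T(M^{-1}y\otimes e_b)-R_bM^{-1}y\otimes e_b.
\]
By induction, $\psi(P_by)=y\otimes e_b$ for $b<r$, and
$\psi(P_ry)=NM^{-1}y\otimes e_0$. The first identity shows that $\psi$ maps
$E_{<r}:=E\oplus tE\oplus\dots\oplus t^{r-1}E$ onto $E\otimes A$, hence bijectively.
The second shows that $\psi(Py)=0$ for all $y\in E$, where
\[
P:=P_r-NM^{-1}.
\]
The coefficient of $t^r$ in $P$ is $M^{-r}$. So $T$ is conjugate to the operator on
$E_{<r}$ given by
\[
t^ky\mapsto t^{k+1}y\quad(k<r-1),\qquad t^{r-1}y\mapsto t^ry-PM^ry.
\]
This operator depends continuously on the coefficients of $P$.

It remains to compare the two polynomials $P$. Put $Z:=(t-R-Y)M^{-1}$, and note
that $Z$ commutes with $Y$. For $U+Y$,
\begin{equation}\label{e.P}
P=Z^r-(N_1+N_2)M^{-1}.
\end{equation}
For $U_\lambda$,
\begin{equation}\label{e.Plambda}
P=\prod_{b=0}^{r-1}\Big(Z-\omega^b\lambda Y-\omega^b\lambda^{1-r}N_2M^{-1}Y^*\Big)-N_1M^{-1},
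\end{equation}
with the factors in increasing order of $b$. Expand the product. The terms without
$Y^*$ add up to
\[
\prod_{b=0}^{r-1}(Z-\omega^b\lambda Y)=Z^r-\lambda^rY^r=Z^r.
\]
Since $\prod_b(-\omega^b)=-1$, the terms with exactly one $Y^*$ and no $Z$ add up to
\[
-N_2M^{-1}\sum_{a=0}^{r-1}Y^aY^*Y^{r-1-a}=-N_2M^{-1};
\]
indeed, $Y^aY^*Y^{r-1-a}$ is the coordinate projection of $A'$ onto its basis vector
of degree $a$. Every other term carries a negative power of $\lambda$.
Hence~(\ref{e.Plambda}) tends to~(\ref{e.P}), as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sperner}]
By (L1) and (L3) there is a Lefschetz operator $\nabla$ on $\CC S_n$, graded by
$\inv$, which is supported on the covers of the weak order. Write
$\nabla=\nabla_1+\dots+\nabla_n$, where $\nabla_j$ is supported on the covers in
which $j$ is the larger of the two interchanged letters.

For $0\le k\le n$ let $H^{(k)}:=\CC S_n\otimes A^{\otimes k}$, and give its basis
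vector $(\pi;c_1,\dots,c_k)$ the degree $r\cdot\inv(\pi)+c_1+\dots+c_k$. For $j\le k$,
the definition of a $j$-step makes sense on these vectors. Let $X_k$, $X_k^*$ and
$\Omega_k$ act on the $k$-th copy of $A$. We claim that for $1\le k\le n$ the space
$H^{(k)}$ has a Lefschetz operator of the form
\[
U^{(k)}=R+MX_k+\Delta(\nabla_k+\dots+\nabla_n)X_k^*,
\]
where $R$, $M$ and $\Delta$ act on $H^{(k-1)}$, the operators $M$ and $\Delta$ are
diagonal, $M$ is invertible, and $R$ is supported on the $j$-steps with $j<k$.

For $k=1$ take $U^{(1)}:=X_1+\nabla X_1^*$. A Jordan chain of $\nabla$ from rank
$i$ to rank $\binom n2-i$, tensored with $A$, spans a Jordan chain of $U^{(1)}$ from
degree $ri$ to degree $r\binom n2+r-1-ri$. So $U^{(1)}$ is Lefschetz.

Given $U^{(k)}$ with $k<n$, apply Lemma~\ref{t.transfer} with
\[
V=H^{(k-1)},\qquad N_1=\Delta\nabla_k,\qquad N_2=\Delta(\nabla_{k+1}+\dots+\nabla_n).
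\]
The resulting Lefschetz operator on $H^{(k+1)}$ has the required form, with $R$, $M$
and $\Delta$ replaced by
\[
R+MX_k+\Delta\nabla_kX_k^*,\qquad1+\lambda M\Omega_k,\qquad\lambda^{1-r}\Omega_k\Delta.
\]
Indeed, $MX_k$ is supported on the color steps of $k$, the operator
$\Delta\nabla_kX_k^*$ is supported on the jumps of $k$, and $1+\lambda M\Omega_k$ is
invertible for large $\lambda$. This proves the claim.

For the same reason, $U^{(n)}$ is supported on steps, which by
Proposition~\ref{t.cover} are the covers of $G(r,n)$. The theorem now follows from
(L1).
\end{proof}

\section{Final Remarks and Open Problems}

The assumption $p=1$ cannot be dropped from Theorem~\ref{t.sperner}. The largest
rank of $G(3,3,3)$ has $9$ elements. There are five elements $u$ of rank $3$ with
$|u|\in\{132,312\}$, and five elements $v$ of rank $6$ with $|v|\in\{213,231\}$.
Since $2\in I_3(u)\setminus I_3(v)$, these ten elements form an antichain.

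\begin{problem}
Determine the width of $(G(r,p,n),\preceq)$ for $p\ge2$.
\end{problem}

For $1<p<r$, the statistic $h$ of Corollary~\ref{t.height} is not the rank function.
We do not know whether every $G(r,p,n)$ carries a lattice as in Sections 4--5 which
is generated by all the rank-increasing multiplications by generators.

\medskip

By the classification of Shephard and Todd~\cite{ST}, there are $34$ irreducible
complex reflection groups outside the family $G(r,p,n)$. Six of them are real and
carry the classical weak order. Our construction does not apply to the other $28$,
all of which have rank at most $6$.

\begin{problem}
Does each of these $28$ groups have a generating set and a statistic for which the
rule of Definition~\ref{d.order} gives a self-dual lattice with rank generating
function $\prod_j[d_j]_q$, satisfying the analogues of
Propositions~\ref{t.homotopy} and~\ref{t.tits}?
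\end{problem}

\end{document}
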